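# Entanglement of purification and independent sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entanglement of purification measures the total correlation in a bipartite quantum state. We prove that it is NP-hard to compute, even within a fixed additive error. Its regularization, which is the asymptotic entanglement cost of preparing the state with negligible communication, is NP-hard to compute within inverse polynomial error. Both proofs encode the independent sets of a graph as ways of dividing the purifying system between the two parties.

## 1 Introduction

Purification is one of the basic operations of quantum information theory. A mixed state $\rho$ shared by Alice and Bob can be extended to a pure state by giving an auxiliary system to each of them. There are many such extensions, and one often wants the least entangled one. Throughout, all spaces are finite-dimensional, $S$ denotes the von Neumann entropy, and $\log$ has base two.

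**Definition 1.1** ([THLD]). The *entanglement of purification* of a state $\rho$ on $A\otimes B$ is
$$E_P(\rho)=\inf_\psi S(AA')_\psi ,$$
where $\psi$ ranges over the pure states on $A\otimes A'\otimes B\otimes B'$ with marginal $\rho$ on $A\otimes B$. Its *regularization* is
$$E_P^\infty(\rho)=\lim_{n\to\infty}\tfrac1nE_P(\rho^{\otimes n})=\inf_n\tfrac1nE_P(\rho^{\otimes n}).$$

Terhal, Horodecki, Leung and DiVincenzo [THLD] showed that $E_P^\infty(\rho)$ is the rate of maximally entangled pairs needed to prepare copies of $\rho$ by local operations and sublinear communication. The same quantity governs the visible compression of mixed states [Ha]. The entanglement of purification also appears in tensor network algorithms [HLB+], and it is conjectured to equal the entanglement wedge cross section in holography [UT, NDH+]. Its value is known for some special families [CW], and otherwise it is usually estimated by nonconvex numerical optimization [THLD, ChW].

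Several related problems are known to be hard. Gurvits [Gu] and Gharibian [Gh] proved that testing separability is NP-hard. Huang [Hu] deduced NP-hardness, at inverse polynomial accuracy, for the entanglement of formation, the entanglement cost, the squashed entanglement and other quantities. If entropy is replaced by Schmidt rank in Definition 1.1 and $\rho$ is diagonal, one obtains the complex positive semidefinite rank [JSWZ], whose real version is NP-hard [Sh]. To our knowledge, the complexity of $E_P$ and of $E_P^\infty$ has remained open.

We show that both are NP-hard. The input is always a density matrix on $\mathbb C^d\otimes\mathbb C^d$ with rational entries.

**Theorem 1.2.**

a. *There is an absolute constant $\varepsilon>0$ such that approximating $E_P(\rho)$ within additive error $\varepsilon$ is NP-hard.*

b. *For every fixed $c>0$, approximating $E_P^\infty(\rho)$ within additive error $d^{-c}$ is NP-hard. The same holds for every function that lies between $E_P^\infty$ and $E_P$.*

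In Section 2 we associate a state to a graph, in such a way that each independent set gives a purification. In Section 3 we prove that the best of these purifications is nearly optimal, which gives part (a). In Section 4 we treat arbitrarily many copies. There a weakly entangled purification yields a family of projections that behaves like an independent set, and for suitable graphs this family can be rounded. This gives part (b).

The reduction rests on a dichotomy. If a qubit is divided between Alice and Bob without creating correlation between them, then one of them receives all of it. We attach such a qubit to every vertex of the graph, and we arrange that Alice cannot receive the qubits of two adjacent vertices.

## 2 Preliminaries

### 2.1 Entropy inequalities

We write $H$ for the Shannon entropy, $h$ for the binary entropy and $I$ for the quantum mutual information. The norms $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the operator, trace and Hilbert–Schmidt norms. Pinsker's inequality gives
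$$\|\sigma_{AB}-\sigma_A\otimes\sigma_B\|_1^2\le 2I(A:B). \tag{2.1}$$
Let $X_1,\dots,X_n$ be independent classical variables and let $R$ be a quantum system. The chain rule and strong subadditivity give
$$\sum_i I(X_i:R)\le I(X_1\dots X_n:R)\le\sum_i I(X_i:R\mid X_{-i}), \tag{2.2}$$
where the subscript $-i$ means that the $i$-th entry is omitted. For a classical variable $X$ we also have
$$I(X:A)+I(X:B)-I(X:AB)=I(A:B)-I(A:B|X)\ge -S(A|X)-S(B|X). \tag{2.3}$$

### 2.2 Combinatorial description

#### From tests to states

Let $\Omega$ be a finite set, $C=\mathbb C^\Omega$, $A_0=B_0=\mathbb C^2$ and $|+\rangle=(|0\rangle+|1\rangle)/\sqrt2$. A *test* is a unit vector in $A_0\otimes B_0\otimes C$ of one of the three kinds in the table below, where $x\ne y$. Its *support* is $\{x\}$ or $\{x,y\}$.

Given an isometry $V:C\to A'\otimes B'$, the *cost* of a test $\phi$ is the entropy $S(A_0A')$ of $V\phi$. We denote the two marginals of $V|x\rangle$ by $a_x$ and $b_x$.

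| kind | vector | cost |
|---|---|---|
| point test | $\lvert0,0,x\rangle$ | $S(a_x)$ |
| Alice test | $(\lvert+,0,x\rangle+\lvert+,1,y\rangle)/\sqrt2$ | $S\big((a_x+a_y)/2\big)$ |
| Bob test | $(\lvert0,+,x\rangle+\lvert1,+,y\rangle)/\sqrt2$ | $S\big((b_x+b_y)/2\big)$ |

Consider a list $\phi_1,\dots,\phi_T$ of tests that contains every point test. Repetitions are allowed. Put $A=\mathbb C^T\otimes A_0$, $B=\mathbb C^T\otimes B_0$, and
$$\Psi=\frac1{\sqrt T}\sum_{t=1}^T|t\rangle|t\rangle\otimes\phi_t,\qquad \rho=\operatorname{tr}_C|\Psi\rangle\langle\Psi| .$$
The local dimension of $\rho$ is $d=2T$, and its entries are integer multiples of $1/(4T)$.

For an isometry $V:C^{\otimes n}\to A'\otimes B'$, let $\operatorname{cost}(V)$ be the average of the entropy $S(A_0^nA')$ of $V(\phi_{t_1}\otimes\dots\otimes\phi_{t_n})$ over independent uniform indices $t_1,\dots,t_n$.

**Lemma 2.1.** *For every $n$ we have $E_P(\rho^{\otimes n})=n\log T+\inf_V\operatorname{cost}(V)$.*

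*Proof.* The marginal of $\Psi$ on $C$ has full rank. Hence the purifications of $\rho^{\otimes n}$ are exactly the vectors $V\Psi^{\otimes n}$. Bob holds a copy of $(t_1,\dots,t_n)$, so Alice's marginal is block diagonal, with $T^n$ blocks of equal trace. The normalized blocks are her marginals of the vectors $V(\phi_{t_1}\otimes\dots\otimes\phi_{t_n})$. ∎

#### From graphs to tests

Let $G$ be a graph with $N$ vertices, $m$ edges and independence number $\alpha(G)$. Orient the edges arbitrarily. The set $\Omega$ consists of a root $o$, the vertices of $G$, and two further points $p_{uv},q_{uv}$ for each edge $uv$. For a positive integer $L$ we take the following tests:

1. for each point of $\Omega$, $L^3$ point tests;
2. for each vertex $v$, $L$ Alice tests and $L+1$ Bob tests on $\{o,v\}$;
3. for each edge $uv$, $L$ Bob tests on $\{u,p_{uv}\}$, $L$ Alice tests on $\{p_{uv},q_{uv}\}$, and $L$ Bob tests on $\{q_{uv},v\}$.

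We call the resulting state $\rho_{G,L}$. The number of tests is
$$T=L^3(N+2m+1)+L(2N+3m)+N .$$

**Lemma 2.2.** *We have $E_P(\rho_{G,L})\le\log T+\big(LN+N-\alpha(G)\big)/T$.*

*Proof.* Let $U$ be a maximum independent set. We give each $x\in\Omega$ a pair of labels $(f(x),g(x))$:
$$o\mapsto(0,0),\qquad v\mapsto\begin{cases}(v,0)&v\in U,\\(0,v)&v\notin U,\end{cases}\qquad p_{uv}\mapsto(uv,g(u)),\qquad q_{uv}\mapsto(uv,g(v)).$$
Since $U$ is independent, $g(u)\ne g(v)$ for every edge $uv$. The pairs are therefore distinct, and $V|x\rangle=|f(x)\rangle|g(x)\rangle$ is an isometry.

The tests in items 1 and 3 have cost zero. The Alice and Bob tests on $\{o,v\}$ have costs $1$ and $0$ if $v\in U$, and costs $0$ and $1$ otherwise. The total is $LN+N-|U|$. ∎

**Example 2.3.** If $G$ is a single edge $uv$ and $U=\{u\}$, the labels place $\Omega$ in the array
$$\begin{pmatrix}o&v\\u&\cdot\\p_{uv}&q_{uv}\end{pmatrix}.$$
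Alice receives the row and Bob receives the column. If $u$ and $v$ were in the same column, zero cost in item 3 would force $p_{uv}$ and $q_{uv}$ into the same cell.

### 2.3 Comparison with entanglement measures

The hardness proofs for entanglement measures in [Hu] use that these measures vanish exactly on separable states. That argument is not available here, because $E_P$ and $E_P^\infty$ vanish only on product states, which are easy to recognize. Lemma 2.1 leads instead to the problem of choosing a tensor factorization that suits a given family of vectors. A related problem is studied in [CYJ+] under the name of absolutely entangled sets.

## 3 A single copy

In this section we show that Lemma 2.2 is nearly tight. We begin with a quantitative form of the dichotomy from the introduction.

**Lemma 3.1.** *Let $\sigma$ be a state on $A'\otimes B'$ with nonzero eigenvalues $\frac12,\frac12$ and marginals $a,b$. Suppose that $S(a)+S(b)-1\le\kappa^2/2$, where $0\le\kappa\le1/4$. Then $\|b\|\ge1-\kappa$ or $S(b)\ge1-O(\kappa)$.*

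*Proof.* Let $\lambda_1\ge\lambda_2\ge\dots$ and $\mu_1\ge\mu_2\ge\dots$ be the eigenvalues of $a$ and $b$. By (2.1) we have $\|\sigma-a\otimes b\|_1\le\kappa$. Hence $\lambda_1\mu_1\le\frac12+\kappa$, and the two largest eigenvalues of $a\otimes b$ sum to at least $1-\kappa$.

This sum is $(\lambda_1+\lambda_2)\mu_1$ or $\lambda_1(\mu_1+\mu_2)$. In the first case $\mu_1\ge1-\kappa$. In the second case $\lambda_1\ge1-\kappa$, so
$$S(b)\ge-\log\mu_1\ge\log\frac{1-\kappa}{1/2+\kappa}=1-O(\kappa).\qquad ∎$$

**Proposition 3.2.** *If $L$ exceeds an absolute constant, then*
$$T\big(E_P(\rho_{G,L})-\log T\big)=LN+N-\alpha(G)-O(NL^{-1/4}),$$
*with an absolute implied constant.*

*Proof.* By Lemmas 2.1 and 2.2, it suffices to prove the lower bound for isometries $V$ on $C$ with $T\operatorname{cost}(V)\le LN+N$.

For a vertex $v$, put $\bar a_v=(a_o+a_v)/2$ and $\bar b_v=(b_o+b_v)/2$, and define its *defect*
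$$\delta_v=S(\bar a_v)+S(\bar b_v)-1.$$
It is nonnegative by subadditivity. The defect $\delta_{uv}$ of an edge is the sum of the costs of the three distinct tests in item 3. Then
$$T\operatorname{cost}(V)\ge LN+L\sum_v\delta_v+L\sum_{uv}\delta_{uv}+\sum_vS(\bar b_v). \tag{3.1}$$
The defects thus sum to at most $N/L$. Call a vertex or an edge *good* if its defect is at most $L^{-1/2}$. At most $NL^{-1/2}$ vertices and edges are not good.

Set $\kappa=\sqrt2L^{-1/4}$, and let $U$ be the set of good vertices with $\|\bar b_v\|\ge1-\kappa$. We claim that no good edge $uv$ has both ends in $U$.

A state of entropy at most $L^{-1/2}$ has an eigenvalue at least $1-\kappa$. Moreover, if the average of two states has such an eigenvalue, then both states are within trace distance $O(\sqrt\kappa)$ of the corresponding pure eigenstate. Suppose that $uv$ is a good edge inside $U$, and write $p=p_{uv}$, $q=q_{uv}$. Applying this observation to consecutive terms of
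$$b_p,\ b_u,\ b_o,\ b_v,\ b_q$$
shows that $b_p$ and $b_q$ are $O(\sqrt\kappa)$-close to one pure state. The Alice test on $\{p,q\}$ gives the same conclusion for $a_p$ and $a_q$. So $V|p\rangle$ and $V|q\rangle$ both have overlap $1-O(\sqrt\kappa)$ with one product unit vector. For large $L$ this contradicts their orthogonality, which proves the claim.

Deleting one end of each edge that is not good makes $U$ independent. Hence $|U|\le\alpha(G)+NL^{-1/2}$. By Lemma 3.1, every good vertex outside $U$ has $S(\bar b_v)\ge1-O(\kappa)$. The last sum in (3.1) is therefore at least $N-\alpha(G)-O(\kappa N)$. ∎

*Proof of Theorem 1.2(a).* By the PCP theorem [ALM+] and the reductions in [PY], there are constants $\Delta$ and $\gamma>0$ for which the following problem is NP-hard: given an integer $k$ and a graph $G$ of maximum degree at most $\Delta$, distinguish $\alpha(G)\ge k$ from $\alpha(G)\le k-\gamma N$.

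Fix $L$ so that the error term in Proposition 3.2 is at most $\gamma N/2$. In the first case $E_P(\rho_{G,L})\le\log T+(LN+N-k)/T$. In the second case $E_P(\rho_{G,L})$ exceeds this number by at least $\gamma N/(2T)$. Since $L$ and $\Delta$ are constants, $T=O(N)$, so the gap is bounded below by a positive constant. ∎

## 4 Arbitrarily many copies

An isometry on $C^{\otimes n}$ can create a large amount of entanglement at negligible cost per copy. We can therefore no longer argue with nearly pure states, and all our estimates must be independent of $n$ and of the dimensions of $A'$ and $B'$.

### 4.1 Reduction to one position

Fix $n$ and an isometry $V:C^{\otimes n}\to A'\otimes B'$. Draw independent uniform indices $t_1,\dots,t_n$. Let $K_i$ be the support of $\phi_{t_i}$, choose $X_i$ uniformly in $K_i$, and prepare $V|X_1,\dots,X_n\rangle$.

For $x\in\Omega$, modify this experiment by choosing a uniform position $i$ and setting $X_i=x$. In this section $a_x$ and $b_x$ denote the resulting states of $(i,K_{-i},A')$ and $(i,K_{-i},B')$. For a distribution $\pi$ on $\Omega$, the Holevo quantities of these two families are
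$$\chi_A(\pi)=\frac1n\sum_iI(X_i:A'\mid K_{-i}),\qquad\chi_B(\pi)=\frac1n\sum_iI(X_i:B'\mid K_{-i}),$$
where $X_i$ has law $\pi$ in the $i$-th term. We write $\chi_A(x,y)$ and $\chi_B(x,y)$ when $\pi$ is uniform on $\{x,y\}$.

**Lemma 4.1.** *Suppose that $T\operatorname{cost}(V)/n\le LN+N$.*

a. *Counting tests with multiplicity, we have*
$$\frac Tn\operatorname{cost}(V)\ge\sum_{\text{Alice tests}}\chi_A(x,y)+\sum_{\text{Bob tests}}\chi_B(x,y).$$

b. *Every distribution $\pi$ on $\Omega$ satisfies $\chi_A(\pi)+\chi_B(\pi)\ge H(\pi)-\varepsilon_0$, where $\varepsilon_0=12(N+m)/L^2$.*

*Proof.* (a) Fix $t_1,\dots,t_n$, and let $J_A$ and $J_B$ be the positions of the Alice tests and the Bob tests. In the state $V(\phi_{t_1}\otimes\dots\otimes\phi_{t_n})$, measure the qubits $A_0$ at the positions in $J_B$ in the standard basis. The outcome is $X_{J_B}$, and Bob's marginal does not change.

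Given the outcome, the whole state is pure and so is the state of $A_0^n$. Hence
$$\begin{aligned}S(B_0^nB')&=I(X_{J_B}:B_0^nB')+S(A'\mid X_{J_B})\\&\ge I(X_{J_B}:B')+I(X_{J_A}:A'\mid X_{J_B})\\&\ge\sum_{i\in J_B}I(X_i:B')+\sum_{i\in J_A}I(X_i:A').\end{aligned}$$
The last step uses the independence of the $X_i$ and (2.2). Averaging over $t_1,\dots,t_n$ proves (a).

(b) Let $\eta=(L(2N+3m)+N)/T$ be the proportion of tests that are not point tests. By assumption, $\operatorname{cost}(V)\le\eta n$. For each sequence of tests we have $S(A')\le S(A_0^nA')+S(A_0^n)$, and similarly for Bob. With $K=(K_1,\dots,K_n)$, averaging gives
$$S(A'|K)+S(B'|K)\le4\eta n. \tag{4.1}$$

Each singleton occurs as $K_i$ with probability $\theta=L^3/T$. We may therefore generate $K$ as follows. Mark each position independently with probability $\theta$. At a marked position, draw $X_i$ from $\pi$ and put $K_i=\{X_i\}$. At an unmarked position, draw $K_i$ from the residual distribution, which exists because $\theta\pi(x)\le\theta$.

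Let $J$ be the set of marked positions and $Z=(J,K_{J^c})$. Since $V$ is an isometry, $X_J$ can be read from $A'B'$. Thus $I(X_J:A'B'|Z)=\theta nH(\pi)$. Now (2.3) and (4.1) give
$$I(X_J:A'|Z)+I(X_J:B'|Z)\ge\theta nH(\pi)-4\eta n .$$
Given that $i$ is marked, $K_{-i}$ has its original law. By the upper bound in (2.2), the left side is therefore at most $\theta n(\chi_A(\pi)+\chi_B(\pi))$. Finally, $4\eta/\theta\le\varepsilon_0$. ∎

### 4.2 Erasure channels

We now look for a replacement for Lemma 3.1. For two states $\sigma,\tau$, let $\chi(q)$ be their Holevo quantity with weights $q,1-q$, and put
$$D(\sigma,\tau)=h(\tfrac14)\,\chi(\tfrac12)-\tfrac12\big(\chi(\tfrac14)+\chi(\tfrac34)\big).$$
This quantity vanishes on the two outputs of an erasure channel, and the next lemma is an approximate converse. Its classical part is a stable form of the extremality of erasure channels in information combining [SSZ].

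To pass to quantum states we use Frenkel's formula [Fr]. For positive semidefinite matrices $X,Y$, it states that
$$\operatorname{tr}X(\ln X-\ln Y)=\operatorname{tr}(X-Y)+\int_{-\infty}^\infty\frac{\operatorname{tr}\big((1-s)X+sY\big)_-}{|s|(s-1)^2}\,ds, \tag{4.2}$$
where the subscript denotes the negative part.

**Lemma 4.2.** *Let $\sigma,\tau$ be states, $D=D(\sigma,\tau)$ and $\ell=\frac12\|\sigma-\tau\|_1$. Then $D\ge0$ and $\ell^2/2\le\chi(\frac12)\le\ell$. Moreover, there is an orthogonal projection $Q$ with*
$$Q\sigma Q\preceq3Q\tau Q,\qquad\operatorname{tr}(1-Q)\tau=O(D^{1/2}),$$
$$\operatorname{tr}Q\sigma\ge1-\chi(\tfrac12)-O(D^{1/2}),\qquad\big\|[Q,\sqrt\sigma]\big\|_2=O(D^{1/8}).$$
*The implied constants are absolute.*

*Proof.* The function $r\mapsto\frac12\|(\sigma-\tau)-r(\sigma+\tau)\|_1$ is convex and equals $|r|$ for $|r|\ge1$. It is therefore of the form $\mathbb E|\xi-r|$ for a random variable $\xi\in[-1,1]$ with mean zero. By homogeneity,
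$$\operatorname{tr}(s\sigma+s'\tau)_\pm=\mathbb E\big(s(1+\xi)+s'(1-\xi)\big)_\pm\qquad(s,s'\in\mathbb R). \tag{4.3}$$
In particular $\ell=\mathbb E|\xi|$.

A Holevo quantity is an average of relative entropies. Applying (4.2) to matrices and to scalars, and using (4.3), we see that $\chi(q)$ equals the Holevo quantity of the two classical densities $1+\xi$ and $1-\xi$. Put
$$F(x)=1-h\Big(\frac{1+x}2\Big)=\sum_{j\ge1}c_jx^{2j},\qquad c_j=\frac1{2j(2j-1)\ln2},\qquad\sum_jc_j=1 .$$
Computing with these densities gives
$$\chi(\tfrac12)=\mathbb EF(\xi),\qquad\tfrac12\big(\chi(\tfrac14)+\chi(\tfrac34)\big)=\mathbb E\big[F(\xi)-F(\xi/2)\big].$$
The bounds on $\chi(\frac12)$ follow from $x^2/2\le F(x)\le|x|$.

Since $h(\frac14)=1-F(\frac12)$, we have $D=\mathbb E[F(\xi/2)-F(\xi)F(\frac12)]$. For $|x|,|y|\le1$, all terms in the expansion
$$F(xy)-F(x)F(y)=\sum_{j<l}c_jc_l(x^{2j}-x^{2l})(y^{2j}-y^{2l})$$
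are nonnegative. Keeping the term $j=1$, $l=2$ gives $D\ge\frac3{16}c_1c_2\,\mathbb E[\xi^2(1-\xi^2)]$. Hence $D\ge0$ and
$$\kappa:=\mathbb E\big[|\xi|\sqrt{1-\xi^2}\big]=O(D^{1/2}).$$

For $0\le x\le1$ we have
$$x-F(x)\le x\sqrt{1-x^2},\qquad\tfrac x2-(x-\tfrac12)_+\le x\sqrt{1-x^2}.$$
The first inequality follows from the standard bound $h(q)\le2\sqrt{q(1-q)}$. The left side of the second is $\frac12\min(x,1-x)$. Since $\mathbb E\xi_+=\ell/2$, we obtain
$$\ell\le\chi(\tfrac12)+\kappa,\qquad\operatorname{tr}(\sigma-3\tau)_+=4\,\mathbb E(\xi-\tfrac12)_+\ge\ell-4\kappa .$$

Let $P$ be the projection onto the positive eigenspaces of $\sigma-3\tau$, and let $Q=1-P$. Then $Q\sigma Q\preceq3Q\tau Q$. Since $\operatorname{tr}P(\sigma-\tau)\le\ell$, the last display gives
$$\operatorname{tr}P\tau\le2\kappa,\qquad\operatorname{tr}P\sigma\le\ell+2\kappa\le\chi(\tfrac12)+3\kappa .$$

It remains to bound the commutator. As $Q$ commutes with $\sigma-3\tau$,
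$$\|[Q,\sigma]\|_1=3\|[P,\tau]\|_1\le6\sqrt{\operatorname{tr}P\tau}=O(D^{1/4}).$$
The Powers–Størmer inequality [PS] states that $\|\sqrt X-\sqrt Y\|_2^2\le\|X-Y\|_1$ for $X,Y\succeq0$. Apply it to $\sigma$ and its conjugate by the unitary $2Q-1$. This gives $4\|[Q,\sqrt\sigma]\|_2^2\le2\|[Q,\sigma]\|_1$, as required. ∎

The following notion is an approximate version of the projective packings of Roberson [Ro].

**Definition 4.3.** A *$\zeta$-packing of size $k$* in $G$ consists of a state $\sigma$ and orthogonal projections $Q_v$, one for each vertex. With $z=\sqrt\sigma$, we require
$$\|[Q_v,z]\|_2\le\zeta,\qquad\|Q_uQ_vz\|_2\le\zeta\ \text{ for adjacent }u,v,\qquad\sum_v\|Q_vz\|_2^2\ge k-\zeta .$$

**Proposition 4.4.** *There is an absolute constant $M$ with the following property. If $k\ge1$ and*
$$T\big(E_P^\infty(\rho_{G,L})-\log T\big)<LN+N-k+1/L,$$
*then $G$ has a $\zeta$-packing of size $k$ with $\zeta\le MN^ML^{-1/M}$.*

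*Proof.* Call a quantity *small* if it is at most $MN^ML^{-1/M}$ for some absolute constant $M$. Fixed roots of small nonnegative quantities are small, and so are sums of $N$ small quantities.

By Lemma 2.1 there are $n$ and $V$ with $T\operatorname{cost}(V)/n\le LN+N-k+1/L$. Define
$$\delta_v=\chi_A(o,v)+\chi_B(o,v)-1,\qquad\delta_{uv}=\chi_B(u,p_{uv})+\chi_A(p_{uv},q_{uv})+\chi_B(q_{uv},v).$$
Lemma 4.1 gives $\delta_v\ge-\varepsilon_0$ and
$$L\sum_v\delta_v+L\sum_{uv}\delta_{uv}+\sum_v\chi_B(o,v)\le N-k+1/L .$$
Each $\delta_v$ and $\delta_{uv}$ is thus at most $N/L+N\varepsilon_0$, which is small. Furthermore,
$$\sum_v\big(1-\chi_B(o,v)\big)\ge k-1/L-LN\varepsilon_0, \tag{4.4}$$
and $LN\varepsilon_0$ is small.

Apply Lemma 4.1(b) to the distributions $(\frac14,\frac34)$ and $(\frac34,\frac14)$ on $\{o,v\}$. This gives
$$D(a_o,a_v)+D(b_o,b_v)\le h(\tfrac14)\delta_v+\varepsilon_0 .$$
Both terms on the left are nonnegative, so $D(b_o,b_v)$ is small. Put $\sigma=b_o$, and let $Q_v$ be the projection given by Lemma 4.2 for $\tau=b_v$. That lemma and (4.4) give the first and third conditions of Definition 4.3.

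Now let $uv$ be an edge, and write $p=p_{uv}$, $q=q_{uv}$. Since $\delta_{uv}$ is small, Lemma 4.1(b) shows that $1-\chi_B(p,q)$ is small. By the bounds on $\chi(\frac12)$ in Lemma 4.2, the quantities
$$\|b_u-b_p\|_1,\qquad2-\|b_p-b_q\|_1,\qquad\|b_q-b_v\|_1$$
are small. Hence $2-\|b_u-b_v\|_1$ is small. So there is a projection $\Pi$ for which $\operatorname{tr}\Pi b_u$ and $\operatorname{tr}(1-\Pi)b_v$ are small.

From $Q_u\sigma Q_u\preceq3Q_ub_uQ_u$ we get
$$\|\Pi Q_uz\|_2^2\le3\|\Pi Q_u\sqrt{b_u}\|_2^2\le6\operatorname{tr}\Pi b_u+6\operatorname{tr}(1-Q_u)b_u ,$$
which is small. Likewise $\|(1-\Pi)Q_vz\|_2$ is small, and therefore so is $|\langle Q_uz,Q_vz\rangle|$. Finally,
$$\|Q_uzQ_v\|_2^2=\langle Q_uz,zQ_v\rangle\le|\langle Q_uz,Q_vz\rangle|+\|[Q_v,z]\|_2,$$
$$\|Q_uQ_vz\|_2\le\|Q_uzQ_v\|_2+\|[Q_v,z]\|_2 .$$
The same estimates hold with $u$ and $v$ exchanged. This proves the second condition. ∎

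### 4.3 From projections to assignments

We choose graphs for which a packing forces the relevant projections almost to commute. The graphs are conflict graphs as in [FGL+]. The idea of enforcing commutation and then measuring the variables in sequence comes from hardness proofs for entangled games [KKM+, IKM].

Let $\Phi$ be a 3-CNF formula in $r$ variables, with three distinct variables in each clause. The vertices of $G_\Phi$ are divided into groups:

- for each variable, its two assignments;
- for each pair of variables, their four assignments;
- for each clause, its seven satisfying assignments.

Two vertices are adjacent if they give different values to a common variable. Let $k$ be the number of groups and $N$ the number of vertices. Each group is a clique, and $\alpha(G_\Phi)=k$ if $\Phi$ is satisfiable.

**Lemma 4.5.** *There is an absolute constant $c_0>0$ such that, if $G_\Phi$ has a $\zeta$-packing of size $k$ with $\zeta\le c_0N^{-4}$, then $\Phi$ is satisfiable.*

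*Proof.* Write $\|X\|_z=\|Xz\|_2$. If $W$ is $Q_v$, $1-Q_v$ or $2Q_v-1$, then
$$\|WX\|_z\le\|X\|_z,\qquad\|XW\|_z\le\|X\|_z+2\zeta\|X\|. \tag{4.5}$$

For a group $g$, put $Q_g=\sum_{v\in g}Q_v$ and $w_g=\sum_{v\in g}\|Q_v\|_z^2$. Since $g$ is a clique with at most seven vertices,
$$\|1-Q_g\|_z^2=1-w_g+O(\zeta).$$
Summing over $g$ and using $\sum_gw_g\ge k-\zeta$ shows that $\|1-Q_g\|_z=O(\sqrt{k\zeta})$ for every group.

Write $X\approx Y$ if $\|X-Y\|_z=O(\sqrt{k\zeta})$. By (4.5), this relation between operators of bounded norm is preserved when we multiply on either side by a bounded number of the operators $W$.

Let $R_j^1$ be the projection of the vertex that assigns $1$ to the single variable $j$, and let $R_j^0=1-R_j^1$. Then $R_j^0\approx Q_w$, where $w$ is the other vertex of that group. If a vertex $v$ gives the value $s$ to the variable $j$, adjacency therefore yields
$$R_j^{1-s}Q_v\approx0,\qquad R_j^sQ_v\approx Q_v .$$

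Let $g$ be the group of a pair $\{j,l\}$, and let $v\in g$ give the values $s,s'$ to $j,l$. Then
$$R_j^sR_l^{s'}\approx R_j^sR_l^{s'}Q_g\approx Q_v\approx R_l^{s'}R_j^s. \tag{4.6}$$
Next let $g$ be the group of a clause. Let $R_1,R_2,R_3$ be the projections $R_j^s$ for its falsifying assignment, in increasing order of the variables. Each vertex of $g$ disagrees with this assignment, so
$$R_3R_2R_1\approx R_3R_2R_1Q_g\approx0. \tag{4.7}$$

Starting from $\sigma$, perform the measurements $\{R_j^0,R_j^1\}$ in the order $j=1,\dots,r$. This produces a random assignment. Measuring the variable $j$ and forgetting the outcome has the same effect as applying the unitary $2R_j^1-1$ with probability $1/2$. The probability that a given clause is falsified is thus an average of terms
$$\|R_3W_3R_2W_2R_1W_1\|_z^2,$$
where $W_1,W_2,W_3$ are products of these unitaries, with at most $r$ factors in total.

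Move $R_1,R_2,R_3$ to the right of all the unitaries. This takes at most $3r$ exchanges. By (4.5) and (4.6), each exchange changes the seminorm by $O(\sqrt{k\zeta}+r\zeta)$. Using (4.7) and $r,k\le N$, we conclude that the clause is falsified with probability
$$O\big((r\sqrt{k\zeta}+r^2\zeta)^2\big)=O(N^3\zeta).$$
There are at most $N$ clauses. If $c_0$ is small enough, the assignment satisfies all of them with positive probability. ∎

*Proof of Theorem 1.2(b).* Given $\Phi$, choose $L$ polynomial in $N$ with $MN^ML^{-1/M}\le c_0N^{-4}$. The state $\rho=\rho_{G_\Phi,L}$ can be written down in polynomial time. Put
$$E_0=\log T+(LN+N-k)/T .$$
If $\Phi$ is satisfiable, Lemma 2.2 gives $E_P^\infty(\rho)\le E_P(\rho)\le E_0$. If it is not, Proposition 4.4 and Lemma 4.5 give
$$E_P(\rho)\ge E_P^\infty(\rho)\ge E_0+\frac1{LT}.$$
Both quantities are invariant under local isometries. We may thus embed $A$ and $B$ in spaces of a dimension $d$, polynomial in $N$, with $d^{-c}<1/(3LT)$. An approximation within $d^{-c}$ of any value between $E_P^\infty(\rho)$ and $E_P(\rho)$ then decides whether $\Phi$ is satisfiable. ∎

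The argument of this section loses polynomial factors, so it does not give a constant gap for the regularization. We expect that such a gap exists.

**Conjecture 4.6.** *There is a constant $\varepsilon>0$ such that approximating $E_P^\infty$ within additive error $\varepsilon$ is NP-hard.*

Since $E_P^\infty(\rho^{\otimes n})=nE_P^\infty(\rho)$, the conjecture would imply NP-hardness within every additive constant.
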